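# Optimal Proof Systems Outside NP Exist, but Complex Ones are Hard to Find

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that some set outside NP has an optimal proof system. This answers a question of Köbler and Messner (1998) and Messner (2000) without any assumption. We also determine how far beyond NP a relativizable proof can place such a set. Let $\alpha$ be any nondecreasing, unbounded function.

- **A:** If $\alpha$ is computable, then some set in $\mathrm{NTIME}(n^{\alpha(n)})\setminus\mathrm{NP}$ has an optimal proof system. The proof relativizes.
- **B:** Relative to an oracle, no set outside $\mathrm{DTIME}(n^{\alpha(n)})$ has an optimal proof system, and PH is infinite.
- **C:** Relative to an oracle, no set outside P has a p-optimal proof system, and $\mathrm P\ne\mathrm{NP}$.

Result B improves the main theorem of Egidy and Glaßer (STOC 2025) from nondeterministic quasi-polynomial time to every superpolynomial deterministic time bound. By A, no oracle lowers this bound to NP. By C, the analogue of A for p-optimal proof systems has no relativizable proof.

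## 1 Introduction

A proof system for a set $L$, in the sense of Cook and Reckhow [CR79], is a polynomial-time function with range $L$. Following Krajíček and Pudlák [KP89], it is *optimal* if no other proof system for $L$ beats its proof lengths by more than a polynomial. It is *p-optimal* if, in addition, the proofs of every other system can be translated into it efficiently.

Nonempty sets in NP have optimal proof systems, and nonempty sets in P have p-optimal ones, for trivial reasons. Whether there are further examples was asked for TAUT and QBF in [KP89, Sad97] and for general sets in [KM98, Mes00]. We use the numbering of [EG25].

> **Q1:** Does some set outside NP have an optimal proof system?
>
> **Q2:** Can such sets be arbitrarily complex?

**Conditional results.** TAUT has an optimal proof system if $\mathrm{NE}=\mathrm{coNE}$ [KP89], and even if $\mathrm{NEE}=\mathrm{coNEE}$ [KMT03]. Messner [Mes00] derives a positive answer to Q2 from $\mathrm{NP}=\mathrm{coNP}$. Chen, Flum, and Müller [CFM14] derive a positive answer to Q1 from the Measure Hypothesis. In the other direction, coNE-hard sets have no optimal proof systems [Mes99].

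**Oracles.** The closest earlier work is that of Egidy and Glaßer [EG25]. Relative to their main oracle, $\mathrm{NP}\neq\mathrm{coNP}$ and all sets with optimal proof systems lie in NQP, nondeterministic quasi-polynomial time. Relative to their other oracle, PH is infinite and no set in $\mathrm{PSPACE}\setminus\mathrm{NP}$ has an optimal proof system. Egidy [Eg26a] combines the latter property with a collapsing PH. He also gives an oracle with an infinite PH and arbitrarily complex sets that have p-optimal proof systems.

**Current state of Q1 and Q2.** Q1 is still listed as open in [Eg26b]. Egidy and Glaßer ask whether NQP can be replaced by an arbitrary superpolynomial bound, and they remark that their method does not seem to reach NP. They also ask for oracles without p-optimal proof systems in $\mathrm{NP}\setminus\mathrm P\neq\emptyset$, and without p-optimal proof systems outside quasi-polynomial time.

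### 1.1 Our Contribution

Throughout, $\alpha\colon\mathbb N\to\mathbb N$ is nondecreasing and unbounded.

**Theorem A.** *If $\alpha$ is computable, then some set in $\mathrm{NTIME}(n^{\alpha(n)})\setminus\mathrm{NP}$ has an optimal proof system. This holds relative to every oracle.*

**Theorem B.** *For every $\alpha$ there is an oracle relative to which PH is infinite and every set with an optimal proof system belongs to $\mathrm{DTIME}(n^{\alpha(n)})$.*

**Theorem C.** *There is an oracle relative to which $\mathrm P\neq\mathrm{NP}$ and a nonempty set has a p-optimal proof system if and only if it belongs to P.*

**The answer to Q1.** Theorem A answers Q1 positively. The proof is a case distinction among explicitly defined sets, and it does not tell us which case applies.

**The exact barrier for Q2.** Every function that eventually exceeds each polynomial eventually exceeds some $n^{\alpha(n)}$. Hence Theorem B strengthens the main theorem of [EG25] in three ways:

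1. The time bound is an arbitrary superpolynomial function.
2. The time bound is deterministic.
3. PH is infinite, where previously only $\mathrm{NP}\ne\mathrm{coNP}$ was obtained.

Theorem A shows that NP itself is out of reach for every oracle. So relativizable proofs yield sets with optimal proof systems outside NP, but outside no prescribed superpolynomial time bound. We do not decide Q2 in the unrelativized world.

**P-optimal proof systems.** Theorem C answers both questions of [EG25] on p-optimality with a single oracle.

### 1.2 Key Challenges and Conceptual Ideas

**Towards A.** A proof system becomes optimal if it trusts every machine that has not yet been caught in an error. The difficulty is to keep its range out of NP. We accept a trusted proof only if the proved word passes a number of NP-checks, and this number grows with the length of the proof. With suitable checks, either the range is outside NP, or TAUT has short certificates given very short advice. In the second case we build a different set that carries the advice in its input.

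Catching errors by looking back goes back to Ladner [Lad75]. The extraction of advice resembles Kadin's easy/hard argument [Kad88]. The second set is a version with advice of Messner's approach for $\mathrm{NP}=\mathrm{coNP}$ [Mes00].

**Towards B.** From [EG25] we take padded code words, stages that are superpolynomially far apart, and the idea of filling a stage maximally. We fill only selected stages, and we let a priority argument control their distance. This replaces the recursive repair argument of [EG25] by the insertion of a single code word.

**Towards C.** We place code words at secret random positions, so that efficient computations see only much shorter code words. A deterministic algorithm then runs the translation of a p-optimal proof system on imagined code words. Imagined code words occur in the PSPACE construction of [EG25]. Reading random bits from the oracle beyond the reach of a computation is due to Bennett and Gill [BG81].

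## 2 Basic Definitions and Notations

**Words and sets.** Let $\Sigma=\{0,1\}$. Logarithms have base 2, and $A\oplus B=0A\cup1B$. Time bounds have to hold for all but finitely many inputs. A *fact* is a pair $(k,y)\in\mathbb N^+\times\Sigma^*$. Its *size* is $\max\{k,|y|\}$, and its prefix-free code is $\langle k,y\rangle=0^k10^{|y|}1y$.

**Machines.** Let $M_1,M_2,\dots$ be a standard enumeration of deterministic oracle transducers in which every machine occurs infinitely often. We can simulate $t$ steps of $M_k$ in time polynomial in $k+t$.

We say that $M_k$ *proves $y$ within $t$* if, on some input of length at most $t$, it halts with output $y$ after at most $t$ steps. Then $|y|\le t$, and the computation asks at most $t$ queries, each of length at most $t$. A set $E$ of indices proves $y$ within $t$ if some $M_e$ with $e\in E$ does.

**Proof systems.** A function $f\in\mathrm{FP}$ is a proof system for its range $L$. It is *optimal* if for every proof system $g$ for $L$ there is a function $\pi$ of polynomially bounded output length with $f\circ\pi=g$. It is *p-optimal* if $\pi$ can always be chosen in FP. Relative to an oracle, all machines in these definitions have access to the oracle.

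**Tautologies.** TAUT denotes the set of Boolean circuits that output 1 on all assignments. Relative to an oracle, circuits may contain oracle gates. The two *children* of a circuit with at least one input arise by replacing its first input with 0 and with 1. We use an encoding in which this replacement preserves the length.

## 3 A Set Outside NP with an Optimal Proof System

**Idea of the construction.** We introduce *tests* and a combinatorial property of tests called *solvability*. Every unsolvable test yields a set as in Theorem A (Lemma 2). We then consider one particular test. If it is solvable, then TAUT has short advice (Lemma 6), and short advice gives another test that is unsolvable (Lemma 7).

### 3.1 Definitions for the Construction

Let $t_b=2^{2^b}$, so that $t_{b+1}=t_b^2$. For $1\le k\le b$, a *$(k,b)$-instance* is a tuple $z=(u_1,\dots,u_k)$ of words of length at most $t_b$. We write it as
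$$0^k1\,0^{|u_1|}1u_1\cdots0^{|u_k|}1u_k,$$
padded with zeros to length exactly $t_{b+1}$. The values $k,b,u_1,\dots,u_k$ can be read off in polynomial time.

For $E\subseteq\{1,\dots,k\}$, the *rank* $r_E(z)$ is the least $a\ge1$ such that $E$ proves $z$ within $t_{b+a}$. If there is no such $a$, the rank is $\infty$.

**Definition 1 (Tests).** A *test* is a set $\Delta\in\mathrm{NP}$ of triples $(E,z,1^t)$. For $1\le a\le k$, a $(k,b)$-instance $z$ *passes level $a$* with respect to $E$ if $(E,z,1^{t_{b+a}})\in\Delta$.

The test is *solvable* if there are $k$ and $E\subseteq\{1,\dots,k\}$ such that the following holds, with respect to $E$, for all sufficiently large $b$ and all $(k,b)$-instances $z$.

- **S1** If $r_E(z)\le k$, then $z$ passes level $r_E(z)$.
- **S2** If $z$ passes the levels $1,\dots,k$, then $r_E(z)\le k$.

### 3.2 From Tests to Optimal Proof Systems

**Lemma 2.** *If $\alpha$ is computable and there is an unsolvable test $\Delta$, then some set in $\mathrm{NTIME}(n^{\alpha(n)})\setminus\mathrm{NP}$ has an optimal proof system.*

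*Proof.* Let $\kappa(b)$ be the largest $k\le b$ such that, for some $n\le b$, the computation of $\alpha(n)$ halts within $b$ steps with a value of at least $4^k$. If there is no such $k$, let $\kappa(b)=0$. Then $\kappa$ is nondecreasing, unbounded, and computable in time polynomial in $b$.

We define a set $L$ by induction on the length of words. Put
$$E(k,b)=\{e\le k : M_e\text{ proves no word outside }L\text{ within }b\}.$$
This refers only to words of length at most $b<t_{b+1}$. The set $L$ consists of the empty word $\varepsilon$ and of all $(k,b)$-instances $z$ such that $k\le\kappa(b)$ and
$$z\text{ passes the levels }1,\dots,\min\{r_E(z),k\}\text{ with respect to }E=E(k,b).$$

*The set $E(k,b)$ is computable in time polynomial in $t_b$.* We tabulate $L$ on all words of length at most $b$, in order of increasing length. Consider a $(k',b')$-instance of length at most $b$. We obtain $E(k',b')$ from the part of the table that is already known. Since $k'\le b'$, all time bounds relevant for this instance are at most
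$$t_{2b'}=2^{(\log t_{b'})^2}\le2^{(\log b)^2}.$$
So exhaustive search decides the instance in time $2^{2^{O((\log b)^2)}}$. The whole table, and from it $E(k,b)$, is computed in time $2^{O(b)}\cdot2^{2^{O((\log b)^2)}}=O(t_b)$.

*The proof system.* An $f$-proof consists of:

- a $(k,b)$-instance $z$ with $k\le\kappa(b)$;
- a number $a\in\{1,\dots,k\}$ and the word $1^{t_{b+a}}$;
- witnesses that $z$ passes the levels $1,\dots,a$ with respect to $E=E(k,b)$;
- if $a<k$, a witness that $E$ proves $z$ within $t_{b+a}$.

On such an input $f$ outputs $z$, and on all other inputs it outputs $\varepsilon$. By the previous paragraph, $f\in\mathrm{FP}$.

Every $f$-proof of $z$ satisfies $a\ge\min\{r_E(z),k\}$, so $z\in L$. Conversely, there is a constant $c$ such that every instance $z\in L$ has an $f$-proof of length at most
$$t_{b+a}^{\,c},\qquad\text{where }a=\min\{r_E(z),k\}.\tag{1}$$
Hence $f$ is a proof system for $L$. Guessing and checking such a proof takes time $|z|^{O(2^k)}$. Since $4^k\le\alpha(|z|)$, we obtain $L\in\mathrm{NTIME}(n^{\alpha(n)})$.

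*The system $f$ is optimal.* Let $g$ be a proof system for $L$ that is computed by $M_e$ in time $p(n)\ge n$, where $p$ is a polynomial. Let $g(x)=z$ be a $(k,b)$-instance and let $t=p(|x|)$, so that $t\ge|z|$.

If $k<e$, then (1) is at most $|z|^{c2^e}\le t^{c2^e}$.

If $k\ge e$, then $e\in E(k,b)$, because all outputs of $M_e$ belong to $L$. Let $a$ be as in (1). If $a=1$, then $t_{b+a}=|z|\le t$. If $a>1$, then $M_e$ does not prove $z$ within $t_{b+a-1}$. So $t>t_{b+a-1}$, which gives $t_{b+a}<t^2$. In both cases (1) is at most $t^{2c}$.

Thus $f$-proofs are at most polynomially longer than $g$-proofs.

*The set $L$ is not in NP.* Suppose $L\in\mathrm{NP}$. Then there are a constant $d$ and a machine $M_e$ with range $L$ that proves every instance $z\in L$ within $|z|^d$. Choose $k\ge e$ with $2^{k-1}\ge d$, and let
$$E=\{e'\le k:\text{all outputs of }M_{e'}\text{ belong to }L\}.$$
For all large $b$ we have $k\le\kappa(b)$ and $E(k,b)=E$. Let $z$ be a $(k,b)$-instance for such a $b$.

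If $r_E(z)\le k$, then $z\in L$ by the choice of $E$. So $z$ passes level $r_E(z)$, which is S1.

If $z$ passes all $k$ levels, then $z\in L$. So $M_e$ proves $z$ within $|z|^d\le t_{b+k}$. Since $e\in E$, this gives S2.

Hence $\Delta$ is solvable, a contradiction. ∎

### 3.3 Existence of an Unsolvable Test

Fix $E$, $k$, and $b$. We call a sequence $(u_1,\dots,u_a)$ with $1\le a\le k$ *covered* if $E$ proves, within $t_{b+a}$, some $(k,b)$-instance that begins with this sequence.

**Definition 3 (The test $\Delta_1$).** An instance $(u_1,\dots,u_k)$ passes level $a$ of $\Delta_1$ if $u_a$ is a circuit and one of the following holds:

- $u_a$ has no inputs and has value 1;
- $u_a$ has inputs, and $(u_1,\dots,u_{a-1},\psi)$ is covered for both children $\psi$ of $u_a$.

This can be verified nondeterministically in time polynomial in $t_{b+a}$, so $\Delta_1$ is a test. Note that level $a$ depends only on the first $a$ entries.

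**Lemma 4.** *Suppose that $k$ and $E$ witness the solvability of $\Delta_1$. For every large $b$ there are a number $m=m(b)\in\{1,\dots,k\}$ and circuits $\varphi^b_1,\dots,\varphi^b_{m-1}$ with the following property. Put $\ell_a(b)=|\varphi_a^b|$ for $a<m$, and $\ell_m(b)=t_b+1$. Then for all $a\le m$ and all words $\psi$ with $|\psi|<\ell_a(b)$,*
$$\psi\in\mathrm{TAUT}\iff(\varphi_1^b,\dots,\varphi^b_{a-1},\psi)\text{ is covered}.$$

*Proof.* Call a nonempty sequence of $a$ words of length at most $t_b$ *critical* if it is not covered and the instances beginning with it pass the levels $1,\dots,a$. The empty sequence is critical by convention. By S2, no sequence of length $k$ is critical.

Let $p$ be critical of length $a-1<k$. We claim that $\psi\in\mathrm{TAUT}$ whenever $(p,\psi)$ is covered. Let $z$ be an instance witnessing that $(p,\psi)$ is covered, so $r_E(z)\le a$. If $a>1$, then $r_E(z)\le a-1$ is impossible, because $p$ is not covered. Hence $r_E(z)=a$, and by S1 the instance $z$ passes level $a$. So $\psi$ is a circuit that either has no inputs and value 1, or has two children $\psi'$ for which $(p,\psi')$ is covered. The claim follows by induction on the number of inputs.

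If $(p,\psi)$ is covered for all tautologies $\psi$ of length at most $t_b$, we stop with $m=a$.

Otherwise, let $\varphi_a^b$ be a shortest tautology such that $(p,\varphi^b_a)$ is not covered. Among these, choose one with the fewest inputs. Its children $\psi$, if it has any, are tautologies of the same length with fewer inputs, so $(p,\psi)$ is covered for both. Hence $(p,\varphi_a^b)$ is critical, and we continue with this sequence.

In both cases the asserted equivalence holds for $a$. Starting from the empty sequence, the process stops with some $m\le k$. ∎

The circuits of Lemma 4 serve as advice, but they may be as long as the tautologies they help to certify. We need much shorter advice, and we need it on many consecutive scales.

**Definition 5 (Short advice).** TAUT *has short advice* if there is a set $A\in\mathrm{NP}$ with the following property. For every $D$ there are infinitely many $b$ such that, for each $\beta\in\{b,\dots,b+D\}$, some word $u$ with $|u|\le t_b$ satisfies
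$$\psi\in\mathrm{TAUT}\iff(u,\psi,1^{t_\beta})\in A\qquad\text{for all }\psi\text{ with }|\psi|\le t_\beta.$$

**Lemma 6.** *If $\Delta_1$ is solvable, then TAUT has short advice.*

*Proof.* We use the notation of Lemma 4. For $0\le a\le k$ consider the following statement.

> $P(a)$: There is a $d$ such that for all large $\beta$ there are $b'\in\{\beta,\dots,\beta+d\}$ and $1\le a'\le\min\{a,m(b')\}$ with $\ell_{a'}(b')>t_\beta$.

The statement $P(0)$ is false. The statement $P(k)$ is true with $d=0$ and $a'=m(\beta)$. Let $a$ be minimal such that $P(a)$ holds, and fix a corresponding $d$.

Let $A$ contain $(u,\psi,1^{t_\beta})$ if $u$ encodes a number $\delta\le d$ and a sequence $p$ of fewer than $k$ words such that $(p,\psi)$ is covered with respect to $E$, $k$, and $\beta+\delta$. Since $d$ and $k$ are constants, $t_{\beta+d+k}$ is polynomial in $t_\beta$. Hence $A\in\mathrm{NP}$.

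Let $D$ be given. As $P(a-1)$ fails for the constant $D+d+1$, there are infinitely many $b_0$ such that
$$\ell_i(b')\le t_{b_0}\quad\text{whenever }b_0\le b'\le b_0+D+d+1\text{ and }1\le i\le\min\{a-1,m(b')\}.\tag{2}$$
Take a large such $b_0$, put $b=b_0+1$, and let $b\le\beta\le b+D$. Choose $b'$ and $a'$ for $\beta$ according to $P(a)$. Let $u$ encode $b'-\beta$ and $(\varphi^{b'}_1,\dots,\varphi^{b'}_{a'-1})$.

By (2), we have $|u|=O(t_{b_0})$, and hence $|u|\le t_b$. Since $\ell_{a'}(b')>t_\beta$, Lemma 4 gives the equivalence required in Definition 5. ∎

**Lemma 7.** *If TAUT has short advice, then there is an unsolvable test.*

*Proof.* By the Cook–Levin construction, there are a constant $c$ and polynomial-time computable circuits $\psi_{E,z,a}$ of length at most $t_{b+a+c}$ such that, for every $(k,b)$-instance $z$,
$$\psi_{E,z,a}\in\mathrm{TAUT}\iff E\text{ does not prove }z\text{ within }t_{b+a}\iff r_E(z)>a.$$
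Here the running time is measured in $t_{b+a}$. Let $A$ be as in Definition 5. We define a test $\Delta_2$ by letting $z=(u_1,\dots,u_k)$ pass level $a$ if
$$(u_a,\ \psi_{E,z,a},\ 1^{t_{b+a+c}})\in A.$$

Suppose that $k$ and $E$ witness the solvability of $\Delta_2$. Take a large $b$ as in Definition 5 for $D=k+c$. For $1\le a\le k$, let $u_a$ be the advice for $\beta=b+a+c$. Then $z=(u_1,\dots,u_k)$ is a $(k,b)$-instance, and
$$z\text{ passes level }a\iff r_E(z)>a.$$
If $r_E(z)\le k$, then $z$ does not pass level $r_E(z)$, which violates S1. If $r_E(z)>k$, then $z$ passes all levels, which violates S2. ∎

**Proof of Theorem A.** By Lemmas 6 and 7, either $\Delta_1$ or some test $\Delta_2$ is unsolvable. Now apply Lemma 2. The arguments use only simulation, exhaustive search, the self-reduction of circuits, and the Cook–Levin construction. With oracle gates in the circuits, all of these work relative to every oracle. ∎

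**Remark 8.** The case $a=m$ of Lemma 4 shows that solvability of $\Delta_1$ implies $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. So if $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$, then the specific set built from $\Delta_1$ witnesses Theorem A.

## 4 Oracle without Optimal Proof Systems Outside $\mathrm{DTIME}(n^{\alpha(n)})$

**Idea of the construction.** A code word for $(k,y)$ is a short proof that $y$ is an output of $M_k$. Certain stages, called *anchors*, contain as many code words as can be justified without looking at later stages.

Suppose that a short fact obtains its first proof between two anchors. We can then insert a code word for it at the earlier anchor. By maximality, this does not give $M_k$ a short proof, so we have made progress against the optimality of $M_k$. Consequently, an optimal $M_k$ proves almost all of its facts early. We record these facts in a table.

### 4.1 Preparation of the Oracle Construction

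**Stages.** We may assume $\alpha(n)\le\log n$ for $n\geq 1$. Choose an unbounded function $\gamma\colon\mathbb N\to\mathbb N$ with $2\le\gamma(e)\le\gamma(e+1)\le\gamma(e)+1$ that grows so slowly that
$$3\,\gamma(e+4)^{5\gamma(e+4)}\le\alpha(e)\quad\text{for all large }e.$$

We divide the *stages* $0,1,2,\dots$ into consecutive *epochs* $0,1,2,\dots$, where epoch $e$ has $\gamma(e)$ stages. Let $e(i)$ be the epoch of stage $i$. Stage $i$ consists of the words of length $s_i$, where
$$s_0=2,\qquad s_{i+1}=s_i^{\gamma(e(i))}.$$
For every polynomial $p$, we have $p(s_i)<s_{i+1}$ for all large $i$.

Let $N_e$ be the word length at the first stage of epoch $e$. Then $N_{e+1}=N_e^{\gamma(e)^{\gamma(e)}}\ge N_e^4$. For all large $e$,
$$N_{e+5}^3\le N_e^{\alpha(N_e)}\le N_e^{\log N_e}.\tag{3}$$

A set $X$ *proves $(k,y)$ by stage $i$* if $M_k^X$ proves $y$ within $s_{i+1}-1$. For sets that contain only words from stages, this depends only on the stages up to $i$.

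**Code words, table words, and free words.** A fact is *available* in epoch $e\ge2$ if its size is at most $N_{e-2}$. It is *born* in the first epoch in which it is available. We use three kinds of words.

- A *code word* for $(k,y)$ at stage $i$ is a word of length $s_i$ with prefix $00\langle k,y\rangle$, provided that the fact is available in epoch $e(i)$. There are at least $2^{s_i/2}$ such words.
- The two *table words* of a fact born in epoch $e$ are the words $01\langle k,y\rangle\sigma0\cdots0$ of length $N_{e+2}$, where $\sigma\in\{0,1\}$.
- A *free word* is a word of some stage that begins with 1.

**Valid oracles.** An *$i$-oracle* is a set $X$ of code words, table words, and free words of the stages up to $i$ that satisfies V1.

- **V1** For every fact born in an epoch $e$ with $N_{e+2}\le s_i$, the set $X$ contains exactly one table word. Its bit $\sigma$ is 1 if and only if $X$ proves the fact by the last stage of epoch $e$.

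An $i$-oracle $X$ is *closed* if it satisfies V2. It is *saturated* if it satisfies V2 and V3.

- **V2** If $X$ contains a code word for a fact, then $X$ proves this fact by stage $i$.
  (Meaning: all code words are correct, and later stages cannot change this.)
- **V3** There is no code word $c\notin X$ at stage $i$ such that $X\cup\{c\}$ is a closed $i$-oracle.
  (Meaning: stage $i$ is full.)

**Observation 9.** *Adding the required table words and arbitrary free words of stage $i+1$ to a closed $i$-oracle gives a closed $(i+1)$-oracle. Adding further code words of stage $i+1$, as long as V2 is preserved, makes it saturated.*

Indeed, new words affect neither the proofs by stage $i$ nor the required table bits, and each stage is finite.

**Witness languages for PH.** For $d\ge1$, let $K_d^X$ contain $0^n$ if
$$\exists x_1\forall x_2\cdots Q x_{d+2}\in\Sigma^{r}\colon\quad 1x_1\cdots x_{d+2}0\cdots0\in X.$$
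Here $r=\lfloor(n-1)/(d+2)\rfloor$, and the word is padded to length $n$. Clearly $K_d^X\in\mathrm{PH}^X$. We use two published results.

- For a polynomial-time $\Sigma_d$ oracle machine, acceptance of $0^n$ is computed from the oracle bits by a circuit of depth $d+1$ and size $2^{n^{O(1)}}$ [FSS84].
- For each $d$ there is a $\delta>0$ such that, for large $m$, the read-once alternating AND/OR formula of depth $d+2$ and fan-in $m$ has no circuits of depth $d+1$ and size $2^{m^\delta}$ [Hås86], which strengthens [Yao85].

Taking $m=2^r$ gives the following standard consequence.

**Observation 10.** *Let $M$ be a polynomial-time $\Sigma_d$ oracle machine and let $n$ be large. However the rest of the oracle is fixed, the words in $1\Sigma^{n-1}$ can be chosen such that $M$ errs on the question whether $0^n\in K_d$.*

### 4.2 Oracle Construction

We number the following tasks by $q=1,2,\dots$. An $m$-oracle $Y$ *meets*

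- the task $\tau_{k,j}$, if at some stage $i\ge j$ it contains a code word for a fact $(k,y)$ that it does not prove by stage $i$;
- the task $\tau_{d,M}$, where $M$ is a polynomially clocked $\Sigma_d$ machine, if for some $i\le m$ the machine $M^Y$ runs on $0^{s_i}$ for fewer than $s_{i+1}$ steps and errs on $K_d^Y$.

Both properties persist when later stages are added.

Let $X$ be a saturated $a$-oracle. A *$q$-move* from $X$ is a saturated $m$-oracle that agrees with $X$ on the stages up to $a$ and satisfies
$$0<m-a\le\gamma(e(a))/4^q.$$

We start with the empty 0-oracle, which is saturated. In each step we look for the least task $q$ that has not been served yet and is met by some $q$-move from the current oracle. If there is one, we make such a move and call $q$ *served*. Otherwise we extend the oracle by one stage according to Observation 9.

Let $O$ be the union of all these oracles, and let $O_i$ be its restriction to the stages up to $i$. A stage at which a step ends is an *anchor*. Thus $O_a$ is saturated for every anchor $a$.

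### 4.3 Properties of the Oracle

**Lemma 11.** $\mathrm{PH}^O$ *is infinite.*

*Proof.* Let $q$ be the number of $\tau_{d,M}$ and let $a$ be a large anchor. By Observations 9 and 10, we can extend $O_a$ to a closed $(a+1)$-oracle that meets the task, and then to a saturated $(a+2)$-oracle. For large $a$ this is a $q$-move.

Every task is served at most once, so $q$ is eventually served. Hence $K_d^O\notin\Sigma_d^{\mathrm p,O}$ for every $d$. ∎

Now let $M_k^O$ run in polynomial time and compute an optimal proof system for a set $L$.

**Claim 12.** *For some $j$, the task $\tau_{k,j}$ is never served.*

*Proof.* Define $g(0c)=y$ if $c\in O$ and $c$ has the prefix $00\langle k,y\rangle$. Define $g(1x)=M_k^O(x)$, and let $g$ output a fixed element of $L$ in all other cases. By V2 at the anchors, $g$ is a proof system for $L$.

By optimality, there is a polynomial $p$ such that $M_k^O$ proves $y$ within $p(s_i)$ whenever $O$ contains a code word for $(k,y)$ at stage $i$. Choose $j$ such that $p(s_i)<s_{i+1}$ for all $i\ge j$. ∎

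Let $q$ be the number of this task. From some step on, no task with a smaller number is served. Hence every large anchor $a$ satisfies $\gamma(e(a))\ge4^{q+1}$ and has the following two properties.

1. No $q$-move from $O_a$ meets $\tau_{k,j}$.
2. The next anchor is at most $a+\gamma(e(a))/4^{q+1}$.

**Lemma 13.** *Let $i<m$ be large consecutive anchors, and let $(k,y)$ be available in epoch $e=e(i)$. If $O$ proves $(k,y)$ by stage $m$, then it proves $(k,y)$ by stage $i$.*

*Proof.* Suppose not. Let $a$ be the anchor before $i$, and let $G=\gamma(e(a))$. By property 2, we have $i-a\le G/4^{q+1}$. So $e\le e(a)+1$ and $\gamma(e)\le2G$. Applying property 2 to $i$ as well, we obtain
$$m+1-a\le(G+2G+G)/4^{q+1}=G/4^q.\tag{4}$$
In particular, $e(m)\le e+1$.

Consider the facts that are available in epoch $e+1$ and proved by stage $m$ relative to $O_m$. For each of them, take the least stage by which it is proved, and fix a computation that witnesses this. By (3) and $N_{e-1}\le N_e^{1/4}$, these computations together ask at most
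$$N_{e-1}\,2^{N_{e-1}+1}\cdot N_{e+2}<2^{N_e/2}\le2^{s_i/2}$$
queries. So some code word $c$ for $(k,y)$ at stage $i$ is not among these queries. Since $O_i$ is closed and does not prove $(k,y)$ by stage $i$, we have $c\notin O$. Let $X=O_m\cup\{c\}$.

The table words up to stage $m$ concern facts born in the epochs up to $e-1$. Their bits do not depend on $c$, so $X$ is an $m$-oracle. All fixed computations are preserved, including the one for $(k,y)$. Hence $X$ is closed.

Moreover, $X$ does not prove $(k,y)$ by stage $i$. Otherwise $O_i\cup\{c\}$ would be closed, since the facts of the code words in $O_i$ keep their proofs by stage $i$. This would contradict V3 for $O_i$. As $i\ge j$, the oracle $X$ meets $\tau_{k,j}$.

Extend $X$ to a saturated $(m+1)$-oracle by Observation 9. By (4), this is a $q$-move from $O_a$, and it meets $\tau_{k,j}$. This contradicts property 1. ∎

**Proof of Theorem B.** By Lemma 11, it remains to show $L\in\mathrm{DTIME}^O(n^{\alpha(n)})$. Let $y$ be long, and let $(k,y)$ be born in epoch $e$. Then $|y|>N_{e-3}$. By property 2, epoch $e$ contains an anchor $i$.

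If $y\in L$, then $O$ proves $(k,y)$ by some anchor. Repeated use of Lemma 13 shows that $O$ proves it by stage $i$. Hence, by V1, the table bit of $(k,y)$ is 1 if and only if $y\in L$.

On input $y$, we query the two words $01\langle k,y\rangle\sigma0\cdots0$ for increasing lengths. As soon as one of them belongs to $O$, we output its bit $\sigma$. This takes time $O(N_{e+2}^2)$. By (3), for long $y$ this is at most
$$N_{e+2}^3\le N_{e-3}^{\alpha(N_{e-3})}\le|y|^{\alpha(|y|)}.\qquad∎$$

## 5 Oracle without P-Optimal Proof Systems Outside P

**Idea of the construction.** If $M_k$ is p-optimal, then some efficient machine translates code words into $M_k$-proofs. Our oracle contains every secret code word that would be translated successfully if it were present. A priority argument shows that all facts of a p-optimal system have many short code words of this kind.

A polynomial-time algorithm cannot find secret code words. However, the translation cannot distinguish them from public random ones, so the algorithm can use the public ones instead.

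### 5.1 Definitions for the Oracle Construction

**Code words.** In this section, a *code word of order $n\ge10$* for a fact $(k,y)$ of size at most $n$ is a word $\langle k,y\rangle b$ with $|b|=n^3$. Its length lies between $n^3$ and $2n^3$. For a set $Z$ of code words, $Z^{<n}$ denotes its elements of order less than $n$.

Let $R\subseteq\Sigma^*$ be uniformly random. Independently, for every order $n$ and every fact of size at most $n$, we draw $2^n$ *batches*. Each batch consists of $n^3$ independent, uniformly random code words of order $n$ for this fact. The drawn words are called *secret*, and $W$ denotes the set of secret words.

**Trials.** Let $w$ be a code word of order $n$ for $(k,y)$. The *$j$-trial of $w$ relative to $Z$* computes $M_k(M_j(w))$ with the oracle $R\oplus(Z\cup\{w\})$, for at most $n^j$ steps in total. It *succeeds* if the output is $y$. In that case $M_k$ proves $y$ within $n^j$ relative to this oracle.

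**Public words.** For given $j$ and $n$, let $b_1,\dots,b_{n^3}\in\Sigma^{n^3}$ be the consecutive blocks of the characteristic sequence of $R$ on the first $n^6$ words of length $n^{j+1}$. The *public words* for $j$, $n$, and $(k,y)$ are the words $\langle k,y\rangle b_i$. A $j$-trial of order $n$ cannot query these positions of $R$.

**Lemma 14.** *With probability 1, the following holds for all large $n$.*

1. *All draws of order $n$ yield distinct words.*
2. *Let $w$ be secret of order $n$, and let $Z\subseteq W$. The secret words other than $w$ that are queried in the $j$-trials of $w$ relative to $Z$, for $j\le\log n$, have total length at most $n^2$.*
3. *Let $j\le\log n$ and $Z\subseteq W^{<n}$. Consider a batch of order $n$ and the public words for $j$, $n$, and the same fact. The fractions of successful $j$-trials relative to $Z$ in these two lists differ by at most $1/3$.*

*Proof.* We show that each item fails for $n$ with probability at most $2^{-n}$, once $n$ is large. The lemma then follows from the Borel–Cantelli lemma. There are $2^{O(n)}$ draws of order $n$, so item 1 follows from a union bound over pairs of draws.

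*A hiding estimate.* Fix $R$ and the outcomes of a specified set of draws. Let $W'$ be the set of outcomes of the other draws. Consider a deterministic procedure that knows the fixed data and asks at most $2^{2(\log n)^2}$ queries to a set $Z\subseteq W'$. Call a run *bad* if the distinct words of $W'$ that it queries have total length greater than $n^2$. We claim that, for large $n$,
$$\Pr[\text{the run is bad for some }Z\subseteq W']\le2^{-n^2/5}.\tag{5}$$

Stop a bad run as soon as the total length exceeds $n^2$. Let $w_1,\dots,w_r$ be the distinct words of $W'$ queried up to this point, and put $\lambda=(\log n)^{5/2}$. Secret words of length at most $\lambda$ have order at most $(\log n)^{5/6}$, so there are at most $n$ of them. Therefore $r\le n^2/\lambda+n+1$.

For each $w_i$, record the position of its first query and the answer. The number of possible records is
$$2^{O((n^2/\lambda+n)(\log n)^2)}=2^{o(n^2)}.$$
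Every other query is a repetition or is answered negatively. So the record determines the run, and hence the words $w_1,\dots,w_r$, without reference to $W'$.

A fixed code word $v$ of order $m$ is drawn with probability at most $2^mm^32^{-m^3}\le2^{-|v|/4}$. Distinct words must come from distinct, independent draws. Hence the words determined by a fixed record all lie in $W'$ with probability at most $2^{-n^2/4}$. Summing over all records proves (5).

*Item 2.* Apply (5) to the procedure that knows the draw $w$ and runs its trials. It answers queries for $w$ itself and sends the other code word queries to $Z\setminus\{w\}$. There are $2^{O(n)}$ such procedures.

*Item 3.* Apply (5) to the procedure that knows one batch and runs the $j$-trials of all words of this batch and of all corresponding public words. Again there are $2^{O(n)}$ procedures. Outside the exceptional event, every $Z\subseteq W^{<n}$ can be replaced by the set $Z'$ of its queried elements without changing these trials. This set has total length at most $n^2$.

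There are only $2^{O(n^2)}$ sets of code words of total length at most $n^2$. Fix such a set $Z'$, fix $j$ and the fact $(k,y)$, and fix $R$ on all words of length at most $n^j$. Success of the $j$-trial of $\langle k,y\rangle b$ relative to $Z'$ is now a fixed function of $b$. The $2n^3$ strings $b$ of the batch and of the public words are independent and uniform.

By Hoeffding's inequality, the two fractions differ by more than $1/3$ with probability at most $2\exp(-n^3/18)$. A union bound over $Z'$, $j$, and the batches completes the proof. ∎

Fix an outcome for which Lemma 14 holds for all $n\ge n_0$, and discard the draws of order less than $n_0$. The lemma then holds for all remaining orders. Code words of length at most $n^2$ have order less than $n-1$, so item 2 has the following consequence.

**Observation 15.** *Let $w$ be secret of order $n$, and let $j\le\log n$. The $j$-trial of $w$ relative to $Z\subseteq W$ depends only on $Z^{<n-1}$.*

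**Closure.** For $D\subseteq W$, we define $\operatorname{cl}(D)\subseteq W$ by induction on the order. A secret word $w$ of order $n$ belongs to $\operatorname{cl}(D)$ if $w\in D$, or if for some $j\le\log n$ its $j$-trial relative to $\operatorname{cl}(D)^{<n}$ succeeds.

Note that $\operatorname{cl}(D)^{<n}$ depends only on $D^{<n}$. By Observation 15, a successful trial in this definition is an actual computation relative to $R\oplus\operatorname{cl}(D)$. So the words added by the closure encode true facts.

**Lemma 16.** *For every $D\subseteq W$ and $w\in W$ there is a set $S(w)$ of at most $|w|$ words such that, for all $v\in W\setminus S(w)$,*
$$w\in\operatorname{cl}(D)\iff w\in\operatorname{cl}(D\cup\{v\}).$$

*Proof.* We use induction on the order $n$ of $w$. Consider the secret words $w'\ne w$ that are queried in the $j$-trials of $w$ relative to $\operatorname{cl}(D)$, for $j\le\log n$. They have smaller order and total length at most $n^2$.

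Let $S(w)$ be the union of $\{w\}$ and the sets $S(w')$. It has at most $1+n^2\le|w|$ elements. Adding a word $v\notin S(w)$ to $D$ changes neither these trials nor the membership of $w$ in $D$. ∎

### 5.2 Oracle Construction

The tasks are the pairs $(k,j)\in\mathbb N^+\times\mathbb N^+$, numbered as $(k_q,j_q)$ for $q=1,2,\dots$. Put $d_1=3$ and $d_{q+1}=(j_q+1)d_q$.

We construct finite sets $D_s\subseteq W$ and bounds $T_s$, starting with $D_0=\emptyset$ and $T_0=2$. A *$q$-move* in step $s$ is a pair $(D',T)$ with the following properties.

- **M1** $D'$ is a nonempty set of at most $T$ secret words, whose orders lie in $(T_{s-1},T]$.
- **M2** The least order $\mu$ in $D'$ satisfies $T^{d_q}<2^\mu$.
  (Meaning: the move leaves room for tasks of higher priority.)
- **M3** If $D'$ contains a code word for $(k,y)$, then $M_k$ proves $y$ within $T$ relative to $R\oplus\operatorname{cl}(D_{s-1}\cup D')$.
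  (Meaning: the new code words are correct.)

The move *meets* the task $(k,j)$ if $D'$ contains a code word $w$ for some fact $(k,y)$ such that the order $n$ of $w$ satisfies $n^j\le T$ and the $j$-trial of $w$ relative to $\operatorname{cl}(D_{s-1}\cup D')$ fails.

In step $s$ we look for the least task $q$ that has not been served yet and is met by some $q$-move $(D',T)$. If there is one, we put $D_s=D_{s-1}\cup D'$ and $T_s=T$, and we call $q$ *served*. Otherwise we put $D_s=D_{s-1}$ and $T_s=T_{s-1}+1$.

Finally, let
$$D=\bigcup_sD_s,\qquad B=\operatorname{cl}(D),\qquad O=R\oplus B.$$
Words added after step $s$ have order greater than $T_s$. So computations of at most $T_s$ steps are the same relative to $O$ and relative to $R\oplus\operatorname{cl}(D_s)$. In particular, if $B$ contains a code word for $(k,y)$, then $y$ is an output of $M_k^O$.

### 5.3 Properties of the Oracle

Let $M_k^O$ run in polynomial time and compute a p-optimal proof system for a set $L$. As in Claim 12, the code words in $B$ for facts $(k,y)$ are proofs in a proof system for $L$. They can therefore be translated into $M_k^O$-proofs in polynomial time.

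Choose a sufficiently large index $j$ of the translating machine. Then the $j$-trials of all these code words succeed relative to $B$. Hence the task $(k,j)$ is never served. Let $q$ be its number, and choose $s_0$ such that no smaller task is served after step $s_0$. Then
$$\text{in no step }s>s_0\text{ does a }q\text{-move meet }(k,j).\tag{6}$$

Choose $n_1>\max\{T_{s_0},n_0,k,2^j\}$ such that all $n\ge n_1$ satisfy $(n+1)^j\le n^{j+1}$ and $n^{(j+1)d_q}<2^n$. Fix a word $y$ with $|y|\ge n_1$.

Call an order $n\ge|y|$ *good* if $M_k$ proves $y$ within $n^{j+1}$ relative to $R\oplus\operatorname{cl}(D^*)$, for every $D^*\subseteq W$ with $(D^*)^{<n}=D^{<n}$. If $y\in L$, then all large orders are good, because a fixed proof of $y$ queries only finitely many words.

**Claim 17.** *If $n$ is good, then there is a batch of order $n$ for $(k,y)$ all of whose $j$-trials succeed relative to $B$.*

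*Proof.* Let $s>s_0$ be the step with $T_{s-1}<n\le T_s$. We find a batch such that each of its words $w$ belongs to a $q$-move in step $s$ that leaves $D^{<n}$ unchanged.

*Case 1: step $s$ adds no word of order less than $n$.* Then $D^{<n}=D_{s-1}$. Take any batch for $(k,y)$ of order $n$. For each of its words $w$, the pair $(\{w\},n^{j+1})$ is a $q$-move. Indeed, M1 is clear, M2 holds by the choice of $n_1$, and M3 holds because $n$ is good.

*Case 2: step $s$ makes a $q'$-move $(D',T)$ with least order $\mu<n$.* Here $q'>q$ and $n\le T$. For each word in $D'$, fix a computation as in M3. Let $S$ be the union of the sets $S(w')$ from Lemma 16, taken with respect to $D_s$, over all secret words $w'$ queried by these computations. Then
$$|S|\le T^3<2^\mu<2^n.$$
The $2^n$ batches of order $n$ for $(k,y)$ are pairwise disjoint, so one of them avoids $S$.

For each word $w$ of this batch, the pair $(D'\cup\{w\},T^{j+1})$ is a $q$-move. M1 is clear. M2 follows from
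$$(T^{j+1})^{d_q}=T^{d_{q+1}}\le T^{d_{q'}}<2^\mu.$$
M3 holds for the words in $D'$ by Lemma 16. It holds for $w$ because $n$ is good and $(D_s\cup\{w\})^{<n}=D^{<n}$.

In both cases, the bound of the move is at least $n^j$. So by (6), the $j$-trial of $w$ succeeds relative to the closure produced by the move. This closure agrees with $B$ on all orders less than $n$. By Observation 15, the trial also succeeds relative to $B$. ∎

**Claim 18.** *If $n\ge|y|$ and $n+1$ is good, then $n$ is good.*

*Proof.* By Claim 17, some secret word $w$ of order $n+1$ for $(k,y)$ has a successful $j$-trial relative to $B$. Let $D^*\subseteq W$ satisfy $(D^*)^{<n}=D^{<n}$. Then $\operatorname{cl}(D^*)^{<n}=B^{<n}$.

By Observation 15, the trial also succeeds relative to $\operatorname{cl}(D^*)$, and $w\in\operatorname{cl}(D^*)$. Hence $M_k$ proves $y$ within $(n+1)^j\le n^{j+1}$ relative to $R\oplus\operatorname{cl}(D^*)$. ∎

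**Proof of Theorem C.** On input $y$ with $n=|y|\ge n_1$, consider the following algorithm.

1. Read the public words for $j$, $n$, and $(k,y)$ from $R$.
2. Run their $j$-trials relative to $B^{<n}$.
3. Accept if at least half of the trials succeed.

The algorithm runs in polynomial time relative to $O$.

Suppose $y\in L$. All large orders are good, so $n$ is good by Claim 18. By Claim 17 and Observation 15, all $j$-trials of some batch succeed relative to $B^{<n}$. By item 3 of Lemma 14, at least two thirds of the public trials succeed, and the algorithm accepts.

Conversely, suppose that the algorithm accepts. By the same item, some secret word of order $n$ for $(k,y)$ has a successful $j$-trial relative to $B^{<n}$. This word belongs to $\operatorname{cl}(D)=B$, so $y\in L$.

Thus $L\in\mathrm P^O$. In the other direction, let $L\in\mathrm P^O$ be nonempty. The function that fixes all elements of $L$ and maps all other words to one element of $L$ is a p-optimal proof system for $L$.

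Finally, suppose $\mathrm P^O=\mathrm{NP}^O$. Then proofs of polynomially bounded length can be found by prefix search, so every optimal proof system is p-optimal. Theorem A would then give a set outside $\mathrm{NP}^O$ with a p-optimal proof system, contrary to what we have just shown. Hence $\mathrm P^O\ne\mathrm{NP}^O$. ∎

## 6 Conclusion and Open Questions

Optimal proof systems exist outside NP. Relativizable methods cannot guarantee such examples outside any prescribed superpolynomial time bound, even if PH is infinite. For p-optimal proof systems, they cannot guarantee any example outside P. The following questions remain open.

- Does Q2 have a positive answer? By Theorem B, already an example outside quasi-polynomial time requires a non-relativizing argument.
- Can one name a single set outside NP with an optimal proof system, without the assumption in Remark 8?
- Can the oracle of Theorem C be chosen such that PH is infinite, or such that it also has the property of Theorem B?

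## References

- **[BG81]** C. H. Bennett and J. Gill. Relative to a random oracle $A$, $\mathrm P^A\ne\mathrm{NP}^A\ne\text{co-NP}^A$ with probability 1. *SIAM J. Comput.* 10, 1981.
- **[CFM14]** Y. Chen, J. Flum, and M. Müller. Hard instances of algorithms and proof systems. *ACM Trans. Comput. Theory* 6, 2014.
- **[CR79]** S. A. Cook and R. A. Reckhow. The relative efficiency of propositional proof systems. *J. Symb. Log.* 44, 1979.
- **[EG25]** F. Egidy and C. Glaßer. Optimal proof systems for complex sets are hard to find. *STOC*, 2025. arXiv:2408.07408.
- **[Eg26a]** F. Egidy. The SPARSE-relativization framework and applications to optimal proof systems. arXiv:2602.02294, 2026.
- **[Eg26b]** F. Egidy. Recursive jump operators and optimal proof systems. arXiv:2606.01242, 2026.
- **[FSS84]** M. Furst, J. B. Saxe, and M. Sipser. Parity, circuits, and the polynomial-time hierarchy. *Math. Systems Theory* 17, 1984.
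- **[Hås86]** J. Håstad. Almost optimal lower bounds for small depth circuits. *STOC*, 1986.
- **[Kad88]** J. Kadin. The polynomial time hierarchy collapses if the Boolean hierarchy collapses. *SIAM J. Comput.* 17, 1988.
- **[KM98]** J. Köbler and J. Messner. Complete problems for promise classes by optimal proof systems for test sets. *CCC*, 1998.
- **[KMT03]** J. Köbler, J. Messner, and J. Torán. Optimal proof systems imply complete sets for promise classes. *Inf. Comput.* 184, 2003.
- **[KP89]** J. Krajíček and P. Pudlák. Propositional proof systems, the consistency of first order theories and the complexity of computations. *J. Symb. Log.* 54, 1989.
- **[Lad75]** R. E. Ladner. On the structure of polynomial time reducibility. *J. ACM* 22, 1975.
- **[Mes99]** J. Messner. On optimal algorithms and optimal proof systems. *STACS*, 1999.
- **[Mes00]** J. Messner. *On the Simulation Order of Proof Systems.* PhD thesis, Universität Ulm, 2000.
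- **[Sad97]** Z. Sadowski. On an optimal quantified propositional proof system and a complete language for NP ∩ co-NP. *FCT*, 1997.
- **[Yao85]** A. C.-C. Yao. Separating the polynomial-time hierarchy by oracles. *FOCS*, 1985.
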